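# Conjugate Points, Phase Space and Chaos: Converse KAM Theory Detects Almost Every Chaotic Orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Telling chaotic from regular motion by means of the geometry of phase space is a basic problem of nonlinear dynamics. Converse KAM theory offers a simple test: an orbit along which the vertical direction makes a half turn lies on no invariant torus transverse to that direction. We prove that this test succeeds on almost every chaotic orbit of a smooth twist map, with an exponentially small failure set at finite time. For analytic maps the rate is explicit, and it bounds the metric entropy in terms of the frequency of half turns. The estimates allow arbitrary time dependence and apply to driven chemical reactions. A qualitative version holds without twist.

## 1 Introduction

The purpose of this paper is to turn a geometric method of phase space analysis into a chaos indicator with a proven error bound. The overview [1] presents such methods and their use in chemical reaction dynamics, but it states no theorem. One of them is the converse KAM test of [2], which goes back to [3, 4]. A half turn of the vertical direction excludes invariant tori of a given class. We ask whether chaos forces a half turn. For individual orbits it does not, since the action-minimising orbits of a hyperbolic cantorus never produce one.

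In paper [5], an enlarged procedure is shown to be exhaustive for area-preserving twist maps. This does not say when the test succeeds along a given orbit. The work [6] shows that an exact twist map with no half turns at all is foliated by invariant circles. The closest result to ours is in [7]: every bounded instability region contains a set of *positive* area on which half turns have positive frequency. That paper also asks whether this set has *full* area in a periodic non-essential open set of finite area. The work [8] estimates the Lyapunov exponents of measures without half turns, but does not exclude such measures.

We prove three results which, to our knowledge, are new.

1. For smooth twist maps, the initial conditions with finite-time exponent above $\lambda$ and at most $\tau T$ half turns up to time $T$ have area $O(e^{-\tau T})$, where $\tau=\tau(\lambda)>0$. For analytic maps one can take $\tau=e^{-C/\lambda^2}$. In the class considered, $\tau$ cannot exceed $e^{-c/\lambda}$.
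2. For analytic area-preserving twist maps, the metric entropy is at most $C(2+\log(1/\nu))^{-1/2}$, where $\nu$ is the mean frequency of half turns.
3. For $C^2$ volume-preserving time-periodic flows on the annulus, the test succeeds on almost every chaotic orbit in a compact invariant set, with or without twist.

In particular, we obtain the full-area conclusion asked for in [7] on the chaotic part of phase space. This part has positive area for the standard map at large parameters, by the recent preprints [9, 10].

The paper has three connected parts: *Phase Space Structure*, *Chaos Indicators and Entropy*, and *Chemical Reaction Dynamics*.

## 2 Phase space structure

Chaos stretches curves exponentially, while trajectories on a cylinder drift apart only polynomially. A stretched curve must therefore fold, and folds produce half turns. The difficulty is to show that the folds carry a definite share of the initial conditions.

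### 2.1 Twist maps and conjugate points

We use the $\ell^1$ norm on $\mathbb R^2$ and the associated norms of multilinear maps. Let $F_t=(X_t,Y_t)$, $t\ge1$, be $C^r$ maps of the $(x,y)$ plane, and put $\Phi_T=F_T\circ\dots\circ F_1$. We assume that there are an integer $b\ge196$ and a number $\varepsilon$, with $1/\varepsilon$ a positive integer, such that the following hold everywhere and for all $t$.

- **(H1) Twist.** $\det DF_t>0$ and $\partial_yX_t>0$. If $DF_t(\xi,\eta)=(\xi',\eta')$, then $|(\xi,\eta)|\le b\max(|\xi|,|\xi'|)$.
- **(H2) Polynomial drift.** Any $j$ consecutive maps send a set of diameter at most $1$ to a set of diameter at most $b(1+j)^2$.
- **(H3) Smoothness.** $\sum_{k=1}^r\varepsilon^{k-1}\|D^kF_t\|_\infty/k!\le b$.

For large $b$, the inequality in (H1) follows from uniform bounds on $DF_t$ and $1/\partial_yX_t$. Condition (H2) holds if $F_t$ differs by a uniformly bounded map from a fixed linear map with spectral radius at most $1$, such as a shear.

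Suppose that $b\ge1+\sup_t\|DF_t\|_\infty$ and that (H1) and (H2) hold. We call the sequence *smooth* if its derivatives of each order are bounded uniformly in $t$. Then (H3) holds for every $r$, with $\varepsilon$ depending on $r$. We call it *analytic* if the $DF_t$ extend holomorphically, with a uniform bound, to a complex neighbourhood of $\mathbb R^2$ of fixed width. By Cauchy's estimates, one $\varepsilon$ then serves for all $r$. The standard map is analytic in this sense for every parameter. We do not assume preservation of area.

Measure the angle $\theta$ of a tangent vector clockwise from the upward vertical. By (H1), the action of $DF_t$ on angles has a unique increasing lift that commutes with $\theta\mapsto\theta+\pi$ and sends $0$ into $(0,\pi)$. Start with $\theta_0=0$ at $z$ and define
$$N_T(z)=\lfloor\theta_T/\pi\rfloor .$$
This is the number of half turns, or *conjugate points*, up to time $T$. The test succeeds when $N_T\ge1$.

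For any initial vector, $\lfloor\theta_t/\pi\rfloor$ is non-decreasing in $t$. It increases between any two times at which the horizontal component has strictly opposite signs. Comparison with the vertical vector gives:

> **(S)** The horizontal component of any transported vector changes sign on at most $N_T+1$ disjoint time intervals contained in $[0,T]$.

### 2.2 Curves and their lifetimes

Fix an integer $m\ge1$ and assume (H1)–(H3) with $r=32m$. Let $K$ be the least multiple of $4$ with $K\ge8r+8\log_b(1/\varepsilon)$, and put
$$S=4mK=rK/8,\qquad \delta=\varepsilon b^{-r},\qquad h=b^{-S-3}.$$

Take a segment $\gamma_0(s)=z_0+\varepsilon sv_0$, $s\in[0,1]$, with $v_0=(1,0)$ or $(0,1)$, and let $\gamma_t=\Phi_t\circ\gamma_0$. Divide $[0,1]$ repeatedly into $b$ equal parts. An interval $I$ of the resulting tree has $b$ *children*, and $b^d$ *descendants of depth $d$*. Define
$$M_t(I)=\sum_{k=1}^r\frac{|I|^k}{k!}\sup_I|\gamma_t^{(k)}|,\qquad t(I)=\sup\{t: M_j(I)\le\varepsilon\text{ for all }0\le j\le t\}.$$
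We call $t(I)\in[0,\infty]$ the *lifetime* of $I$. Faà di Bruno's formula gives $M_{t+1}\le\sum_{k=1}^r\|D^kF_{t+1}\|_\infty M_t^k/k!$. Hence, by (H3),
$$M_t(I)\le\varepsilon\quad\Longrightarrow\quad M_{t+1}(I)\le b\,M_t(I).\tag{1}$$

A child $J$ of an interval $I$ of finite lifetime is *short* if $\operatorname{diam}\gamma_{t(I)}(J)\le\delta$.

**Lemma 1.** *Every child $J$ of $I$ satisfies $t(J)\ge t(I)+1$. A short child satisfies $t(J)\ge t(I)+r/2$.*

*Proof.* The first claim follows from $M_j(J)\le M_j(I)/b$ and (1).

For the second, let $g$ be $\gamma_{t(I)}|_J$, reparametrised affinely by $[0,1]$. Then $\|g^{(r)}\|_\infty/r!\le b^{-r}\varepsilon=\delta$. Fix $u\in[0,1]$, and let $P$ be the Taylor polynomial of degree $r-1$ of $g-g(u)$ at $u$. We have $|P|\le2\delta$ on $[0,1]$.

Bernstein's lemma says that a polynomial of degree $d$ bounded by $1$ on $[-1,1]$ is bounded by $(|\zeta|+\sqrt{|\zeta|^2+1})^d$ at $\zeta\in\mathbb C$. Apply it to $P$ composed with any linear functional of norm one. Since $3+\sqrt{10}<7$, this gives the bound $2\delta\,7^{r-1}$ on the complex unit disc about $u$. By Cauchy's estimate, $|g^{(k)}(u)|/k!\le2\delta\,7^{r-1}$ for $1\le k<r$. Therefore
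$$M_{t(I)}(J)\le2r\,7^{r-1}\delta\le14^r\delta\le b^{-r/2}\varepsilon .$$
Now apply (1) $r/2$ times. ∎

### 2.3 A dichotomy at every scale

Let $I$ have finite lifetime. Write $g_j$ for $\gamma_{t(I)+j}|_I$, reparametrised affinely by $[0,1]$, and $w_j$ for the horizontal component of $g_j'$.

- The interval $I$ is *turning* if, for some $u\in[0,1]$ and $0\le i<j\le S+1$, the numbers $w_i(u)$ and $w_j(u)$ have opposite signs and absolute values at least $h$.
- A descendant $J$ of depth $K$ is *fast* if $t(J)\le t(I)+S$.

**Lemma 2.** *A turning interval $I$ has a descendant $H(I)$ of depth $4S$ on which the horizontal component of $\gamma_t'$ changes sign between two times in $[t(I),t(I)+S+1]$.*

*Proof.* By Lemma 1, every descendant of depth $j$ has lifetime at least $t(I)+j$. Hence $|g_j''|\le2b^{2j}$. Let $H(I)$ be a descendant of depth $4S$ containing the point that corresponds to $u$. On it, $w_i$ and $w_j$ vary by at most $2b^{2S+2-4S}<h$, so they keep their signs. ∎

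**Lemma 3.** *If $I$ has finite lifetime and is not turning, its fast descendants fill at most a fraction $2^{-8}$ of $I$.*

*Proof.* We first bound the lengths of the curves $g_j$.

*Signs.* Put $W=w_0+w_1$. Suppose that $|w_j(u)|\ge1$ for some $j\le S+1$. Since $\|DF_t\|\le b$, we have $|g_0'(u)|\ge b^{-S-1}$. By (H1), $\max(|w_0(u)|,|w_1(u)|)\ge b^{-S-2}\ge2h$. As $I$ is not turning, the larger of these two terms has the sign of $w_j(u)$. The other term has the same sign or has absolute value below $h$. Thus $W(u)$ has the sign of $w_j(u)$, and $|W(u)|\ge h$.

*Alternations.* By (1), $|W^{(r-1)}|/(r-1)!\le r(1+b)\le rb^2$. Suppose that $W$ alternates in sign, with $|W|\ge h$, at $r$ points spanning a length $\ell$. All terms of the divided difference of $W$ at these points have the same sign, so
$$rh/\ell^{\,r-1}\le rb^2 .$$
Since $S+5\le(r-1)K/4$, this gives $\ell\ge b^{-K/4}$. An alternating sequence of such points therefore has at most $2rb^{K/4}$ terms. Consequently, for each $j\le S+1$, we can cut $[0,1]$ into at most $2rb^{K/4}$ intervals, on each of which $w_j\ge-1$ throughout or $w_j\le1$ throughout.

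*Length.* On such an interval $A$ we have $\int_A|w_j|\le|\int_Aw_j|+2|A|$. The image of $g_0$ has diameter at most $1$, so (H2) gives $|\int_Aw_j|\le b(S+2)^2$. Summing, and then using (H1), we obtain for $0\le j\le S$
$$\operatorname{length}(g_j)\le b\int_0^1(|w_j|+|w_{j+1}|)\le L:=6r\,b^{2+K/4}(S+2)^2.\tag{2}$$

*Counting.* Let $I=J_0\supset J_1\supset\dots\supset J_K$ be the chain of children leading to a fast descendant. By Lemma 1, at most $S/(r/2)=K/4$ of $J_1,\dots,J_K$ are short. Hence some $J_d$ with $3K/4\le d\le K$ is not short. Its image under $\gamma_{t(I)+j}$ then has diameter greater than $\delta$ for some $0\le j\le S$.

For given $j$ and $d$, there are at most $L/\delta$ such intervals by (2). The fast descendants therefore fill a fraction at most
$$(S+1)\,\frac L\delta\cdot2b^{-3K/4}\le12r(S+2)^3\cdot b^2\cdot\frac{b^r}{\varepsilon}\cdot b^{-K/2}.$$
We have $K\ge256$, $r\le K/8$ and $S+2\le K^2/32$. Thus $12r(S+2)^3\le K^7\le b^{K/8}$. The factors $b^2$ and $b^r/\varepsilon$ are also at most $b^{K/8}$. The fraction is at most $b^{-K/8}\le2^{-8}$. ∎

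## 3 Chaos Indicators and Entropy

An indicator is always computed over a finite time, so it is important to know how much of the chaotic region it misses. Our main theorem answers this question by comparing $N_T$ with the finite-time Lyapunov exponent.

**Theorem 4.** *Let $\lambda>0$ and $m=\lceil(\log b)/\lambda\rceil$. Assume (H1)–(H3) with $r=32m$, and put*
$$\tau=b^{-5200m^2}\varepsilon^{160m}.$$
*Then for every unit square $Q$ with sides parallel to the axes and every $T\ge1$,*
$$\operatorname{area}\{z\in Q:\ \|D\Phi_T(z)\|>e^{\lambda T},\ N_T(z)\le\tau T\}\le240\,m\,e^{-\tau T}.$$

*Proof.* Since $K\le260m+8\log_b(1/\varepsilon)$, we have $\tau\le b^{-5S}$. The operator norm is attained on one of the two vectors $v_0$. By Fubini's theorem, it suffices to prove for each segment $\gamma_0$ that
$$E=\{s\in[0,1]:\ |D\Phi_T(\gamma_0(s))v_0|>e^{\lambda T},\ N_T(\gamma_0(s))\le\tau T\}$$
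has measure at most $120me^{-\tau T}$. This is trivial if $T<mK$. Otherwise put $n=\lfloor T/(mK)\rfloor$, so that $n\ge2T/S$. Regard $s$ as uniformly distributed, and let $I_i$ be the descendant of $[0,1]$ of depth $iK$ that contains $s$.

*Step 1: many fast steps.* Let $s\in E$. If $t(I_n)\ge T$, then $M_T(I_n)\le\varepsilon$, which gives $|D\Phi_Tv_0|\le b^{nK}\le e^{\lambda T}$. This is excluded, so $t(I_n)<T\le nS/2$. Fewer than $n/2$ of the increments $t(I_{i+1})-t(I_i)$ can then exceed $S$. Thus $I_{i+1}$ is a fast descendant of $I_i$ for more than $n/2$ indices $i<n$.

*Step 2: many turning intervals.* Let $A_i$ be the event that $I_i$ has finite lifetime, is not turning, and has $I_{i+1}$ as a fast descendant. This event is determined by $I_{i+1}$. By Lemma 3, its probability given $I_i$ is at most $2^{-8}$. The probability that at least $n/4$ of $A_0,\dots,A_{n-1}$ occur is therefore at most
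$$2^n(2^{-8})^{n/4}=2^{-n}\le e^{-\tau T}.$$
For every other $s\in E$, more than $n/4$ of $I_0,\dots,I_{n-1}$ are turning.

*Step 3: many half turns.* Put $q=16m$, so that $qK=4S$, and put $p=b^{-4S}$. For a residue $c$ modulo $q$, let $Y_c$ count the indices $i<n$, $i\equiv c$, for which $I_i$ is turning. Let $Z_c$ count those for which, in addition, $s\in H(I_i)$.

The event $s\in H(I_i)$ is determined by $I_{i+q}$ and has probability $p$ given $I_i$. Since $e^{p/2}(1-p+p/e)\le1$, successive conditioning gives
$$\mathbb E\exp(pY_c/2-Z_c)\le1.\tag{3}$$

By Lemma 1, $t(I_{i+q})\ge t(I_i)+4S$. The time intervals of Lemma 2 belonging to one residue class are thus disjoint. For $s\in E$, all of them except possibly the last lie in $[0,T]$. By (S), $Z_c\le N_T+2\le\tau T+2$.

Each point of $E$ remaining after Step 2 has $Y_c\ge n/(4q)$ for some $c$. By (3) and Markov's inequality, these points have measure at most
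$$q\exp\Big(\tau T+2-\frac{pn}{8q}\Big)\le qe^2e^{-\tau T}.$$
Here we used $pn/(8q)\ge b^{-4S}T/(64mS)\ge2\tau T$. Finally, $1+16me^2\le120m$. ∎

Define the upper Lyapunov exponent and the upper frequency of conjugate points by
$$\lambda(z)=\limsup_{T\to\infty}\frac{\log\|D\Phi_T(z)\|}T,\qquad \nu(z)=\limsup_{T\to\infty}\frac{N_T(z)}T\in[0,1].$$
When the torsion studied in [7] exists, it equals $-\nu/2$. Put $\Psi(\nu)=(2+\log(1/\nu))^{-1/2}$, with $\Psi(0)=0$.

**Corollary 5.**

*(a) For a smooth sequence, almost every $z$ with $\lambda(z)>0$ has $\nu(z)>0$.*

*(b) For an analytic sequence there is $C=C(b,\varepsilon)$ such that $\lambda(z)\le C\,\Psi(\nu(z))$ for almost every $z$.*

*(c) Suppose in (b) that all the $F_t$ are equal and lift an area-preserving diffeomorphism of the cylinder or torus. Let $\mu$ be normalised area on a bounded invariant set of positive area. Then the metric entropy satisfies*
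$$h_\mu\le C\,\Psi\Big(\int\nu\,d\mu\Big).$$

*Proof.* Apply Theorem 4 and the Borel–Cantelli lemma for each rational $\lambda>0$. For almost every $z$, the inequality $\lambda(z)>\lambda$ implies $\nu(z)\ge\tau(\lambda)$. This proves (a).

In the analytic case $\varepsilon$ is fixed, and $m\le2(\log b)/\lambda$ for $\lambda\le\log b$. Hence $\tau(\lambda)\ge e^{-C_1/\lambda^2}$ with $C_1=C_1(b,\varepsilon)$. Since $\lambda(z)\le\log b$, we obtain (b).

Ruelle's inequality [11] gives $h_\mu\le\int\lambda\,d\mu$. The function $\Psi$ is concave on $[0,1]$, so (c) follows from Jensen's inequality. ∎

The rate $e^{-C/\lambda^2}$ is small. The next result shows that no power of $\lambda$ can replace it in Theorem 4.

**Proposition 6.** *There are $b,\varepsilon,c>0$ with the following property. For every small $\lambda>0$ there are arbitrarily large $T$, and for each of them an analytic sequence with constants $b,\varepsilon$, such that*
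$$\operatorname{area}\{z\in[0,1]^2:\ \|D\Phi_T(z)\|>e^{\lambda T},\ N_T(z)=0\}\ge\tfrac12\exp(-Te^{-c/\lambda}).$$

*Proof.* Let $\varphi$ be the lifted circle diffeomorphism with $\varphi(0)=0$ and $\tan\pi\varphi(x)=\frac12\tan\pi x$. Put
$$\psi(x)=\frac{\varphi(2x)}2,\qquad \chi(x)=x+\frac{\sin4\pi x}{4\pi}-\frac{1-\cos2\pi x}4,\qquad G=\varphi^{-k}\circ\chi\circ\psi^k .$$
All these maps commute with $x\mapsto x+1$. At the points of $\frac12\mathbb Z$ we have $\chi\in\mathbb Z$ and $\chi'=2$.

Call $x$ *good* if $\operatorname{dist}(2x,\frac12+\mathbb Z)\ge2^{-k/4}$. For good $x$, the point $\psi^k(x)=\varphi^k(2x)/2$ lies within $O(2^{-3k/4})$ of $\frac12\mathbb Z$. Hence
$$\chi(\psi^kx)=\varphi^k(2x)+O(2^{-3k/2})\pmod1,\qquad \chi'(\psi^kx)=2+O(2^{-3k/4}).$$
The logarithm of $(\varphi^{-k})'(x)=2^k/(\cos^2\pi x+4^k\sin^2\pi x)$ has Lipschitz constant at most $\pi2^k$. The chain rule now gives $G'(x)=2+O(2^{-k/2})$. For large $k$ this exceeds $3/2$, and all $2k+1$ factors of $G'(x)$ are positive.

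Form a sequence $a_1,\dots,a_T$ of $T=n(2k+2)$ maps, arranged in $n$ blocks. Block $i$ consists of a translation by $\alpha_i\in[0,1]$ followed by the factors of $G$. Define
$$F_t(x,y)=\big(a_t(x)+y,\ \Delta\,(a_t(x)+y-x)\big),$$
and continue periodically in $t$. For $0<\Delta\le\frac12$ these maps have Jacobian $\Delta$ and twist $1$. They form an analytic sequence with constants independent of $k,n,\Delta$ and the $\alpha_i$.

First set $\Delta=0$ and choose the $\alpha_i$ independently and uniformly. For each initial point, the successive arguments of $G$ are independent and uniform modulo $1$. For some choice of the $\alpha_i$, they are therefore all good on a set of area at least $(1-2^{1-k/4})^n$. On this set the image of the vertical vector has positive horizontal component at times $1,\dots,T$, and this component exceeds $(3/2)^n$ at time $T$.

These finitely many strict inequalities persist on at least half of the set for small $\Delta>0$, and they imply $N_T=0$. Take the largest $k$ with $(2k+2)\lambda\le\log(3/2)$. Then $(3/2)^n\ge e^{\lambda T}$, and $(1-2^{1-k/4})^n\ge\exp(-2^{2-k/4}T)$ gives the claim. ∎

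These examples are dissipative and time-dependent. We do not know the optimal rate for a fixed area-preserving map. In the full class, the best power of $1/\lambda$ in the exponent lies between $1$ and $2$.

## 4 Chemical Reaction Dynamics

Reactions are often steered by external fields that have no periodicity, so that no invariant measure is available. Theorem 4 needs none. Consider a reaction coordinate with Hamiltonian
$$H(x,y,t)=\tfrac12y^2+V(x,t).$$
Assume that $\partial_xV$ is continuous, holomorphic in $x$ on a fixed strip about the real axis, and bounded there uniformly in $t$. This includes torsional potentials and Eckart barriers with arbitrary bounded, continuous driving.

For small $\sigma>0$, let $F_t$ be the flow from time $(t-1)\sigma$ to time $t\sigma$. These maps preserve area and have twist at least $\sigma/2$. They differ from a shear by maps that are uniformly bounded on a complex strip, so they form an analytic sequence. The number $N_T$ counts the zeros in $(0,T\sigma]$ of the solution of
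$$\ddot\xi+\partial_x^2V(x(t),t)\,\xi=0,\qquad\xi(0)=0,\quad\dot\xi(0)=1.$$
Theorem 4 and Corollary 5(b) therefore hold for every such driving protocol.

On an energy surface of a system with two degrees of freedom, the twist condition often fails. For this reason the works [2, 4] use a test that requires only a direction field. We treat regions with coordinates $(x,y,t)\in\mathbb T\times\mathbb R\times\mathbb T$ in which this field is $\partial_y$ and, after a change of time, $\dot t=1$. Write $f_{s,t}$ for the flow maps between sections. The test succeeds on an orbit if, for some $s<t$, the vector $Df_{s,t}\partial_y$ along that orbit is a negative multiple of $\partial_y$.

**Theorem 7.** *Suppose that the vector field is $C^2$ and preserves a smooth volume, and let $\Lambda$ be a compact invariant set. Then the test succeeds on the orbit of almost every point of $\Lambda$ that has a positive Lyapunov exponent.*

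*Proof.* Put $f=f_{0,1}$. Suppose that the test fails on an invariant set of positive area with non-zero exponents. We use two standard facts of Pesin theory ([12] and [13, Corollary 6.1.4]).

- The set contains an invariant subset of positive area on which $f$ is ergodic. Let $\mu$ be the normalised invariant area on it, and $E^u,E^s$ the Oseledets lines.
- Given a set of full $\mu$-measure, $\mu$-almost every point lies on a compact $C^1$ unstable arc $\gamma$ with the following properties. Almost every point of $\gamma$, for arc length, belongs to that set and has $E^u$ as its tangent. The length of $f^{-n}\gamma$ and the oscillation of its unit tangent tend to zero.

*An invariant orientation.* For a typical $z$, carry the vector $\partial_y$ at each time $s\in\mathbb R$ of its orbit to time $0$. The resulting directions vary continuously, and no two are opposite. Their closure is thus an arc of angle at most $\pi$ containing $\partial_y$. Let $u(z)$ be the unit vector at its clockwise end. The field $u$ is measurable, is invariant up to positive factors, and satisfies $dx(u)\ge0$.

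A direction outside $E^u\cup E^s$ approaches $E^u$ under iteration. By recurrence and ergodicity, $u$ therefore spans one of these two lines almost everywhere. If $dx(u)=0$ almost everywhere, then $Df\,\partial_y$ is a positive multiple of $\partial_y$. In that case replace $u$ by the other Oseledets direction, oriented by $dx>0$. This is again invariant, because $f$ preserves orientation. Reversing time if necessary, we may assume
$$u\in E^u,\qquad dx(u)\ge0,\qquad a:=\int dx(u)\,d\mu>0.$$

*A monotone arc.* Take an arc $\gamma$ as above, parametrised by length. Almost every point of $\gamma$ lies in the support of $\mu$, so $\gamma\subset\Lambda$. Almost everywhere on $\gamma$ we have $\gamma'=\pm u$. The backward Birkhoff average of $dx$ on the unit tangents of $f^{-n}\gamma$ then equals $\pm a$, with the same sign. This average is the same at all points of $\gamma$, because the unit tangents are backward asymptotic. So the sign is constant, and we may take $\gamma'=u$ almost everywhere.

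It follows that $dx(Df^n\gamma')\ge0$ for all $n$. The integral of this function over $\gamma$ is the difference of the lifted $x$-coordinates of the endpoints of $f^n\gamma$. This difference is $O(n)$, since $\dot x$ is bounded on $\Lambda$. By Markov's inequality and the Borel–Cantelli lemma, almost every point of $\gamma$ satisfies $dx(Df^n\gamma')\le n^3$ for all large $n$.

On the other hand, at almost every $z\in\gamma$,
$$dx(Df^n\gamma')=|Df^nu(z)|\;dx(u(f^nz)).$$
The first factor grows exponentially, and the second exceeds $a/2$ infinitely often. This is a contradiction. ∎

A restriction such as (H2), or the annular geometry of Theorem 7, is necessary. The cat map $(x,y)\mapsto(2x+y,x+y)$ satisfies (H1) and (H3), is chaotic everywhere, and has $N_T=0$ for all $T$. Our results say nothing about orbits with zero exponent, so the question of [7] is not settled for those. Both proofs use the ordering of points along a curve, and the corresponding problem for reactions with three or more degrees of freedom remains open.

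## 5 Acknowledgments

Several ideas used here come from earlier work. The rescaled $C^r$ size of a curve is due to Yomdin [14]. Children that are not short play the role of Burguet's geometric times [15]. Step 3 of Theorem 4 is a mean porosity argument in the spirit of [16]. Comparing tangent growth with growth of the configuration space, in the absence of conjugate points, goes back to Freire and Mañé [17].
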